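# Theory of X-ray Faint Primordial Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We discuss the X-rays emitted after recombination by Primordial Intermediate-Mass Black Holes (PIMBHs). We add atomic cooling to the spherical accretion model behind the conservative limit from the cosmic microwave background (CMB), allowing for non-equilibrium ionization, unequal temperatures and trapped Lyman α photons. Above a tenth of the Eddington accretion rate, we prove that the gas stays below 11 eV up to a density of $5\times10^{11}\,{\rm cm^{-3}}$, for any angular momentum $\mathcal J$ of the hole. The X-ray luminosity then has a ceiling, which for the heaviest holes is two to three orders of magnitude below the value usually taken as the minimum.

**Introduction**

Frampton [1] proposed that dark matter consists of PIMBHs with $20M_\odot<M<10^5M_\odot$. The main obstacle he addressed was the CMB limit of Ricotti, Ostriker and Mack (ROM) [2], which rests on X-rays from accreted gas. He argued that rotating holes emit far less than ROM assumed, but did not calculate the emission.

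Write
$$L_E=\frac{4\pi GMm_pc}{\sigma_T},\qquad \dot m=\frac{\dot Mc^2}{L_E},\qquad \mu=10^4\,\dot m\,\frac{M_\odot}{M}.$$
ROM used $L\simeq10^{-2}\dot m^2L_E$. Ali-Haïmoud and Kamionkowski (AK) [3] sought the lowest plausible luminosity. After recombination their formulae give
$$L/L_E\simeq(4\text{–}8)\times10^{-6}\,\dot m^2, \tag{1}$$
in photons of up to about 200 keV. This has since served as the conservative benchmark [4].

Our aim is to show that Eq. (1) is not the minimum. We keep the setting in which it was derived: steady spherical inflow of hydrogen, no magnetic field, and no feedback of the emitted radiation on the gas. We take $M\le3\times10^4M_\odot$ and redshifts $200\le z\le1100$. Let $L_X$ be the power emitted above 100 eV. The result, for every Kerr spin, is
$$\frac{L_X}{L_E}\le10^{-11}\dot m^2+\begin{cases}10^{-7}\,\dot m^2\,(1-\dot m/4)\,\mu^{1/3},&0.1\le\dot m<2.4,\\[2pt]0,&\dot m\ge2.4.\end{cases}\tag{2}$$
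Within this setting heavy PIMBHs are indeed faint in X-rays, as Frampton suggested. The cause is atomic cooling, and rotation is not needed.

**X-rays and the CMB**

Following Shapiro [5], AK let the infalling gas ionize at $1.5\times10^4$ K, at a cost of 13.6 eV per atom. It then heats adiabatically to about $2\times10^9$ K. They note that they omit collisional excitation, and associate the omission with a factor of about two in the final temperature.

The omitted loss is much larger than the one retained. At $1.5\times10^4$ K, the standard rates give about 900 eV of excitation for each ionization. Later revisions of the CMB limit have concentrated on other effects, such as dark matter halos [4] and ionization fronts [6].

The idea that cooling can keep a spherical flow cold is not ours. Soffel [7], Park [8], and Nobili, Turolla and Zampieri [9] found cold solutions numerically for non-rotating holes with $\dot m\gtrsim0.1$. Their stability was studied in [10]. These are the closest earlier works.

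The calculations in [9,10] use equilibrium ionization and a cooling function of one temperature, so they do not settle the cosmological problem. There the gas arrives with about one free electron per thousand atoms. These electrons do all the cooling, and they are only weakly coupled to the atoms, which receive the heat. Ionization lags behind temperature, and the Lyman α optical depth is of order $10^6$ or more. The gas might therefore pass through the cooling range without being caught. We shall prove that it is caught, and draw the consequence for the CMB limit.

**Hydrogen**

We use a three-level atom of the Peebles type [11]. Temperatures are in eV and rate coefficients in ${\rm cm^3\,s^{-1}}$. The excitation and ionization energies are $E=10.2$ and $I=13.6$.

Let $n$ be the density of nuclei, $x$ the ionized fraction, $T_e$ the electron temperature, and $T_h$ the temperature of atoms and protons. On a gas variable, a dot denotes $n^{-1}d/dt$, where $t$ is proper time along the flow. Compression enters through $h=\frac23\dot n/n$.

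Excited atoms are produced by collisions and by recombination. They are removed by radiative decay with escape of the photons ($P$), by ionization ($U$), or by collisional de-excitation ($D$):
$$P+U+D=x(1-x)q+\alpha x^2,\qquad P,U\ge0,\qquad 0\le D\le x(1-x)q.\tag{3}$$
The last condition assumes that the excited level does not exceed its Boltzmann population. The gas obeys
$$\dot x=x(1-x)C-\alpha x^2+U,\tag{4}$$
$$\tfrac32\dot T_h=\tfrac32hT_h-xK(T_h-T_e),\tag{5}$$
$$\tfrac32(xT_e)^{\textstyle\cdot}=\tfrac32hxT_e+xK(T_h-T_e)-x(1-x)(Eq+IC)+ED-\chi U-\tfrac32T_e\alpha x^2.\tag{6}$$

Here $0\le\chi\le I-E$, which covers ionization of excited atoms both by CMB photons and by electrons. The last term approximates the sum of recombination and free-free losses. The thermal energy per nucleus, $u=\frac32(T_h+xT_e)$, satisfies $\dot u\le hu$.

The excitation and ionization coefficients are those of Cen [12], converted to eV:
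$$q=\frac{4.6\times10^{-8}\,e^{-E/T_e}}{1+0.34\sqrt{T_e}},\qquad C=\frac{6.3\times10^{-9}\sqrt{T_e}\,e^{-I/T_e}}{1+0.34\sqrt{T_e}}.\tag{7}$$
Both increase with $T_e$ in the range we need.

For case B recombination and elastic heat exchange we require only the bounds
$$10^{-13}\le\alpha\le10^{-12},\qquad K\ge k+1.2\times10^{-8}x,\qquad k=2\times10^{-10},\tag{8}$$
for $T_e\le2.5$, together with $0\le\alpha\le10^{-12}$ and $K\ge0$ at higher temperatures.

The bounds on $\alpha$ follow from the fit in [13]. The constant $k$ is $3m_e/m_p$ times the electron-atom momentum transfer coefficient, for which the phase shifts of [14] give $(1.25\text{–}1.5)\times10^{-7}$. The term in $x$ comes from Coulomb exchange [15], $4.8\times10^{-9}\,x\,T_e^{-3/2}\ln\Lambda$, at electron densities below $10^{12}\,{\rm cm^{-3}}$. These data support Eq. (8) down to 0.2 eV, well below the range in which excitation can cool the gas.

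**Kerr metric and compression $h$**

For Newtonian free fall, $h$ is independent of radius:
$$h_0=\frac{8\pi GMm_p}{\dot M}=\frac{2\sigma_Tc}{\dot m}=\frac{3.99\times10^{-14}}{\dot m}.$$

Pressure cannot increase it. Let $v$ be the inward speed, $c_s$ the adiabatic sound speed, and $\vartheta=d\ln n/dt$. The outer solution of AK delivers the gas supersonically, with $rv^2>GM/2$. As they do, we neglect the ambient enthalpy at these radii, so that $v^2+3c_s^2\le2GM/r$.

Continuity gives $v\,dv/dr=v\vartheta-2v^2/r$. Euler's equation and $\dot u\le hu$ give $v\,dv/dr\le-GM/r^2+c_s^2\vartheta/v$. Hence
$$(v^2-c_s^2)\frac{\vartheta}{v}\le\frac{2v^2}{r}-\frac{GM}{r^2}\le\frac{3(v^2-c_s^2)}{2r}.$$
Thus $\vartheta\le3v/2r$. It follows that $rv^2$ grows inward, staying between $GM/2$ and $2GM$, and that $h\le h_0$.

Near the hole pressure is negligible, and the gas follows Kerr geodesics of zero angular momentum at fixed polar angle $\theta$ [16]. With $G=c=1$ and $a=\mathcal J/M$,
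$$\frac{dr}{dt}=-\frac{\sqrt{2Mr(r^2+a^2)}}{r^2+a^2\cos^2\theta},\qquad n=\frac{\dot M}{4\pi m_p\sqrt{2Mr(r^2+a^2)}}.$$
Differentiating $n$ gives
$$h=h_0\,\frac{r^2+a^2/3}{r^2+a^2\cos^2\theta}.\tag{9}$$

For $|a|\le M$, we therefore have $h\le\frac43h_0$ outside the horizon and $h\le\frac{28}{27}h_0$ for $r\ge3M$. The angular average of $1/h$ is exactly $1/h_0$. The density at the horizon obeys
$$n_+\le5.1\times10^{14}\,\mu\ {\rm cm^{-3}}.\tag{10}$$

We divide the flow at $n_1=5\times10^{11}\,{\rm cm^{-3}}$. For our masses and $\dot m\ge0.1$, this density is reached outside $r=3M$. Writing $h_-=\max(-h,0)$, we have for $n\le n_1$
$$h\le\frac1N,\quad N\equiv2.4\times10^{13}\dot m,\qquad\int h_-\,n\,dt\le\tfrac23\ln2,\qquad\int n\,dt\le2.5\times10^{15}\dot m.\tag{11}$$
The second bound holds because $n\propto r^{-3/2}(rv^2)^{-1/2}$ and $rv^2$ grows at most fourfold. The third holds down to the horizon, because $n\,dt\le4|d\ln r|/h_0$ and the fall from $T=1$ eV spans fewer than 20 e-folds in radius.

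**Trapped Lyman α**

In the Sobolev approximation, the net decay rate per excited atom is
$$A=\frac{2\pi g}{\lambda_\alpha^3\,n(1-x)},$$
where $g\ge0.58\,v/r$ is the direction-averaged magnitude of the velocity gradient. In free fall this gives $A\simeq2\times10^{15}/[N(1-x)]$ per second. We use half of this value, as an allowance for the approximation.

For $T_e\le2.4$, the coefficient for collisional ionization of the excited level is at most $6.5\times10^{-8}$, by the Lotz formula [17]. That for de-excitation is at most $1.2\times10^{-8}$, by detailed balance. The CMB photoionization rate is below $150\,{\rm s^{-1}}$ for $z\le1100$.

For $x\ge0.019$ and $n\le n_1$, the rates competing with $A$ thus total less than $5\times10^4x$ per second. Therefore
$$U+D\le\kappa Nx(1-x)P\quad(x\ge0.019),\qquad\kappa=5\times10^{-11}\max\Big\{1,\frac{q(T_e)}{q(2.4)}\Big\}.\tag{12}$$
The last factor covers higher temperatures, where the competing rates grow more slowly than $q$. In the outer, pressure-supported gas $A$ can be four times smaller. Only the CMB term matters there, and Eq. (12) still holds.

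This condition is weak. At $x=1/2$ and $\dot m=0.1$, it allows thirty excited atoms to be destroyed for each one that radiates.

**Intermediate discussion**

Equations (3)–(8), (11) and (12) are our physical input for $n\le n_1$. The following statement is deduced from them without further approximation.

*Let $\dot m\ge0.1$. Let the gas start with $T_e=T_h\le1$ and $2.5\times10^{-4}\le x\le0.99$. Then, as long as $n\le n_1$, we have $T_e\le T_h$ and*
$$\Psi\equiv\tfrac32T_h+0.9\,x\left(\tfrac32T_e+E\right)<16.\tag{13}$$

The initial range of $x$ includes the cosmological values at all our redshifts. Equation (13) gives $T_h<10.7$, $u<16$ and
$$T_e<\frac{16-9.18x}{1.5+1.35x}.\tag{14}$$
In particular $xT_e<3$, so the total energy per nucleus satisfies
$$u+Ix=\Psi+0.15\,xT_e+4.42\,x<21.\tag{15}$$

**Temperature ceiling**

We prove Eq. (13) by the usual method of an invariant region.

Equations (4) and (6) give
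$$\tfrac32\dot T_e=\tfrac32hT_e+K(T_h-T_e)-S,\tag{16}$$
where
$$S=(1-x)\big[Eq+(I+\tfrac32T_e)C\big]-\frac{ED}{x}+(\chi+\tfrac32T_e)\frac Ux.$$
By Eq. (3), $S\ge0$. The difference $T_h-T_e$ then obeys a linear equation with a non-negative source, so $T_e\le T_h$ throughout.

Put $\nu=10\dot m\ge1$. Since $(1/x)^{\textstyle\cdot}\le\alpha$, Eqs. (8) and (11) give
$$1/x\le4000+2500\,\dot m<5000\,\nu.\tag{17}$$

Write $\xi=Nx(1-x)$, and let $x_m$ be the root near unity of $\xi=2.5\times10^9$. Then $1-x_m<1.05\times10^{-3}$. Initially $\Psi<16$ and $x<x_m$. Suppose that $t_*$ is the first time at which either becomes an equality. There are three possibilities, and we exclude each.

*(i) $\Psi=16$ with $x<0.019$.* Here $T_h(t_*)>10.3$. We show that the electrons multiply too quickly for this to happen.

Consider times at which $x\le0.02$. The ionization rate per electron is
$$j=(1-x)C+U/x=(\ln x)^{\textstyle\cdot}+\alpha x,$$
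and $C\le j/0.98$. The functions in Eq. (7) satisfy
$$Eq+kT_e-330\,C\le5.3\times10^{-10}\qquad(T_e\le2.5),\tag{18}$$
the maximum of the left side being $5.2\times10^{-10}$, near $T_e=1.7$. For $T_e\le2.5$ we also have $S\le Eq+17.4\,j$.

Put $y=\min(T_e,2.5)$. Inserting these bounds and $\alpha x\le2\times10^{-14}$ into Eq. (16) gives
$$\tfrac32\dot y+355\,(\ln x)^{\textstyle\cdot}\ge k(T_h-2.7)-3.75\,h_-.\tag{19}$$
This also holds for $T_e>2.5$, where $\dot y=0$ and $j>2.7\times10^{-11}$.

Let $t_0$ be the last time before $t_*$ at which $T_h=2.7$ or $x=0.02$. Integrating Eq. (19), with Eq. (11), gives
$$k\int_{t_0}^{t_*}(T_h-2.7)\,n\,dt\le5.5+355\ln\frac{0.019}{x(t_0)}.\tag{20}$$
If $x(t_0)=0.02$, the right side is negative, which is impossible. So $T_h(t_0)=2.7$.

Define $F(T)=T-2.7-2.7\ln(T/2.7)$. Since $\dot T_h\le T_h/N$, we have $\dot F(T_h)\le(T_h-2.7)/N$. The left side of Eq. (20) is therefore at least
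$$kN\,F(10.3)>1900\,\nu.$$
By Eq. (17), the right side is at most $5.5+355\ln(95\nu)<1630\,\nu$. This is a contradiction.

*(ii) $\Psi=16$ with $0.019\le x\le x_m$.* Equations (3)–(6) give
$$\dot\Psi=h(\Psi-9.18x)-0.1\,xK(T_h-T_e)-0.9\Big[EP+(I-E)x(1-x)C+\chi U+\tfrac32T_e\alpha x^2\Big].$$
Consequently
$$N\dot\Psi\le16-9.18x-0.1\,NxK(T_h-T_e)-9.18\,NP.\tag{21}$$

Suppose first that $T_e\le2.3$. Then $\Psi=16$ implies $T_h-T_e\ge8.36-8.19x$, so
$$0.1\,NxK(T_h-T_e)\ge x(48+2880x)(8.36-8.19x).$$
The right side has a concave logarithm, and it exceeds 16 at both $x=0.019$ and $x=1$. It therefore exceeds 16 in between, and $\dot\Psi<0$.

Suppose instead that $T_e\ge2.3$. Then $q\ge3.59\times10^{-10}$ and $\kappa/q\le0.14$. Equations (3) and (12) give
$$NP\ge\frac{q\xi}{1+\kappa\xi}\ge\Big(\frac1{q\xi}+0.14\Big)^{-1}.$$
For $x\le0.98$ we have $\xi>4.4\times10^{10}$, so $9.18\,NP>40$. For $0.98\le x\le x_m$ we have $\xi\ge2.5\times10^9$, so $9.18\,NP>7.3$, whereas $16-9.18x<7.01$. Again $\dot\Psi<0$.

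Thus $\Psi$ cannot reach 16 from below in this range of $x$.

*(iii) $x=x_m$ with $\Psi\le16$.* Here $T_e<2.4$, so $q\le4.3\times10^{-10}$, $C\le2.3\times10^{-11}$ and $\kappa\xi=1/8$. By Eq. (12), at most one ninth of the excited atoms are ionized. Hence
$$\frac{\dot x}{x}\le(1-x)\Big(C+\frac q9\Big)-\frac89\alpha x<(7.5-8.8)\times10^{-14}<0.$$
So $x$ cannot reach $x_m$ from below.

There is no such time $t_*$, and Eq. (13) is proved.

**The dense core**

For $n>n_1$ we take no credit for line cooling. We use the inner model of AK: an optically thin gas with one temperature $T$, fully ionized above a threshold temperature. We place the threshold at 2.5 eV, above their 1.3 eV. Ionized gas at 2.5 eV has $u+I=21.1$, so by Eq. (15) the gas enters the core below the threshold.

Their non-relativistic free-free emissivity is $b\,n^2\sqrt T$, with $b=1.06\times10^{-13}$ in our units. We retain this loss in the energy equation. With $s=\frac23\ln(n/n_1)$, whenever $T\ge2.5$,
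$$3\frac{dT}{ds}=3T-\frac{b\sqrt T}{h}.$$
Since $h\le\frac43h_0$, this implies
$$\frac{d\sqrt T}{ds}\le\frac12\big(\sqrt T-w\big),\qquad w=0.66\,\dot m.\tag{22}$$

Put $w_0=\sqrt{2.5}$. If $\dot m\ge2.4$, then $w>w_0$, and the temperature never exceeds 2.5 eV. If $w\le w_0$, comparison with the corresponding linear equation gives
$$\sqrt T\le w+(w_0-w)e^{s/2}.$$

Let $\Delta$ be the value of $s$ at the horizon. By Eq. (10), $e^{\Delta/2}\le10.1\,\mu^{1/3}$. The horizon temperature is thus at most $260\,\mu^{2/3}$ eV, in place of about 200 keV. Using $\Delta\le(2/e)e^{\Delta/2}$, we obtain
$$\int_0^\Delta\sqrt T\,ds\le2e^{\Delta/2}\big[w_0-(1-e^{-1})w\big]\le32\,\mu^{1/3}\Big(1-\frac{\dot m}4\Big).\tag{23}$$

With Kramers cross sections, the free-free and free-bound emission above 100 eV is together at most
$$b\,n^2x^2\sqrt{T_e}\,\Big(1+\frac{33}{T_e}\Big)e^{-86/T_e}.\tag{24}$$
This is less than $b\,n^2\sqrt{T_e}$. The mass flux is uniform in angle, and the angular average of $1/h$ is $1/h_0$. The X-ray energy emitted in the core per accreted nucleus is therefore at most $b/h_0$ times Eq. (23), which is less than
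$$86\,\dot m\,(1-\dot m/4)\,\mu^{1/3}\ {\rm eV}.$$
Dividing by $m_pc^2$ and multiplying by $\dot m$ gives the second term of Eq. (2).

It remains to count the cold gas. Under Eq. (14), or for $T\le2.5$, the expression (24) is less than $2\times10^{-5}\,b\,n^2$. The last bound in Eq. (11) then gives less than $6\times10^{-3}\dot m$ eV per nucleus, which is covered by the first term of Eq. (2).

This completes the derivation of Eq. (2). As in AK, the emission is counted in the frame of the gas. We have taken no credit for capture by the hole or for absorption in the surrounding neutral hydrogen.

**CMB distortion revisited**

The Table compares the two luminosities at $z=600$. The second and third columns follow from Eqs. (6)–(8), (27), (28), (33) and (50)–(57) of AK. We use an ambient density of $54\,{\rm cm^{-3}}$, an ionized fraction of $10^{-3}$ and an effective velocity of $8\,{\rm km\,s^{-1}}$.

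| $M/M_\odot$ | $\dot m$ | $L/L_E$ from AK | Bound (2) on $L_X/L_E$ |
|---|---|---|---|
| $10^3$ | 0.13 | $1.4\times10^{-7}$ | $2\times10^{-9}$ |
| $3\times10^3$ | 0.58 | $2.4\times10^{-6}$ | $4\times10^{-8}$ |
| $10^4$ | 2.7 | $4\times10^{-5}$ | $1\times10^{-10}$ |
| $3\times10^4$ | 9 | $3\times10^{-4}$ | $1\times10^{-9}$ |

A real population has a spread of velocities, and hence of $\dot m$. We therefore maximize over $\dot m\le100$, keeping Eq. (1) unchanged below $\dot m=0.1$.

On the interval $\dot m\le2.4$, the factor $\dot m^2(1-\dot m/4)$ is at most 2.31. Even a hole at rest has $\mu\le80$ for $z\le1100$, and $M\ge10^4M_\odot$ implies $\mu\le\dot m$. For every distribution of velocities and spins, it follows that
$$\frac{L_X}{L_E}<10^{-6}\quad\text{at all our masses},\qquad\frac{L_X}{L_E}<3.2\times10^{-7}\quad\text{for }M\ge10^4M_\odot.\tag{25}$$
The second ceiling is about 130 and 1000 times below the benchmark in the last two rows of the Table.

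Let $f$ be the fraction of dark matter in PIMBHs. The injected power is proportional to $fL/L_E$. Serpico, Poulin, Inman and Kohri [4] find, from Planck and supplementary data, that holes shining constantly at $L_E$ must have $f<2.9\times10^{-9}$, whatever their mass. They identify $300\lesssim z\lesssim600$ as the most relevant epoch.

By Eq. (25), the X-ray power stays below that of their marginally allowed model throughout $200\le z\le1100$ if
$$f\lesssim3\times10^{-3}\quad\text{at all our masses},\qquad f\lesssim10^{-2}\quad\text{for }M\ge10^4M_\odot.\tag{26}$$
Up to a factor of order unity from the different spectrum, these X-rays cannot exclude such abundances. The same calibration, applied to the last two benchmark entries, would give $f\lesssim10^{-4}$ and $f\lesssim10^{-5}$. The X-ray limit thus ceases to strengthen with mass.

The missing X-ray power does not reappear in softer photons. For $\dot m\ge2.4$ we have $u<16$ eV all the way in. The initial energy and the work of compression together then supply less than 350 eV per nucleus, so the efficiency summed over all frequencies is below $4\times10^{-7}$. This agrees with the values $2.2\times10^{-7}$ and $1.7\times10^{-7}$ listed in [10] for the cold equilibrium solutions at $\dot m=4.27$ and $28.5$.

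**Final discussion**

The conservative CMB benchmark overestimates the X-rays of its own spherical model once $\dot m\ge0.1$. Angular momentum enters only through Eqs. (9) and (10), where it changes nothing by more than a factor of two. Our thresholds are sufficient, and we do not claim that they are sharp.

Equation (13) is a theorem about the stated rate equations. Equation (2) uses, in addition, the optically thin core of AK. That approximation must fail inside roughly $1.5\sqrt\mu$ Schwarzschild radii, where gas at 2.5 eV would have to outshine a black body. For the last two rows of the Table, we estimate that adiabatic compression from there would bring it to only about 10 eV.

Equation (26) is a comparison with a published limit, not a new likelihood analysis. A complete limit must also include the ultraviolet emission and the epoch before recombination. Like AK, we have omitted helium and Comptonization.

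We have not treated disks, magnetic fields or particle dark matter halos. Nor have we excluded hot flows sustained by their own radiation. The stronger CMB limits obtained in those cases may be correct, but they depend on those ingredients, and spherical inflow does not guarantee the luminosity of Eq. (1) in their absence.

Finally, our result does not restore $f=1$. Microlensing [18], the heating of dwarf galaxies [19] and the other probes reviewed in [20] constrain PIMBHs independently of accretion. What changes is the conservative CMB limit on a subdominant population at $10^3$ to $3\times10^4M_\odot$, the masses of interest as seeds of supermassive black holes.
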